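\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{eg}{Example}

\newcommand\la\lambda
\newcommand\ol\overline
\newcommand\gs\geqslant
\newcommand\ls\leqslant
\newcommand\ket[1]{|#1\rangle}
\newcommand\A{\mathcal{A}}
\newcommand\N{\mathcal{N}}
\newcommand\Lk{\mathfrak{L}_k}
\newcommand\Br{\mathfrak{B}_r}
\newcommand\bbz{\mathbb{Z}}
\newcommand\bbq{\mathbb{Q}}
\newcommand\dm[1]{d^{e-1}_{#1^{-k}\mu^{-k}}(q)}

\title{A short proof of the general runner removal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fayers's general runner removal theorem for $q$-decomposition numbers. We show that multiplication by a single wedge carries canonical basis vectors to canonical basis vectors, up to a scalar and lower terms in a filtration. The same construction, with a comparison of degrees, proves Fayers's companion theorem on the Mullineux map without using Mullineux's algorithm.
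\end{abstract}

\section{Introduction}

The level $1$ Fock space for $U_q(\widehat{\mathfrak{sl}}_e)$ has two bases labelled by partitions: the standard basis, and the canonical basis of Leclerc and Thibon \cite{lt}. The entries $d^e_{\la\mu}(q)$ of the matrix relating them are the \emph{$q$-decomposition numbers}. By theorems of Ariki \cite{ari} and of Varagnolo and Vasserot \cite{vv}, their values at $q=1$ are decomposition numbers of Hecke algebras and quantised Schur algebras at a complex primitive $e$th root of unity.

A runner removal theorem says that $d^e_{\la\mu}(q)$ is unchanged when a suitable runner is deleted from the abacus displays of $\la$ and $\mu$, and $e$ is lowered by one. James and Mathas \cite{jm} proved this for an empty runner, and Fayers \cite{full} for a full one. In \cite{f}, Fayers found a common generalisation: a runner on which no bead can slide up may be deleted whenever a certain statistic $\Lk$ takes the same value on $\la$ and $\mu$. The two special cases have since been extended to higher levels \cite{da,dp}, and Qin \cite{qin} has written out an alcove-geometric proof of the first. For the general theorem we know of no proof other than the original one, which follows the coefficients of the bar involution through a series of calculations with $q$-wedges, and then uses induction along intervals in a refined dominance order.

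In this paper we also use $q$-wedges, but we treat them as a filtered algebra, with the filtration given by $\Lk$. The beads on the runner to be deleted form one element $\omega$ of this algebra, and the other runners generate a copy of the algebra for $e-1$. Modulo lower terms, the beads of $\omega$ have nowhere to move, so $\omega$ must commute with each generator of this copy up to a scalar. Since the bar involution reverses products, it follows that multiplication by a suitable multiple of $\omega$ preserves bar-invariance modulo lower terms. The uniqueness of the canonical basis then gives the theorem. A single counting argument (Proposition \ref{omega}) takes the place of the nine commutation results \cite[5.5--5.9, 5.11--5.14]{f}, and the intervals and the induction disappear.

The second main theorem of \cite{f} concerns $\Lk$ and the Mullineux map, and is proved there by a case analysis of Mullineux's algorithm. In Section \ref{mullsec} we obtain it by computing the degree of one polynomial in two ways. The proof of the runner removal theorem, in Sections \ref{strsec} and \ref{cansec}, does not depend on that section.

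We assume no result from \cite{f}, but several of our ingredients come from there. Lemma \ref{str} is a form of \cite[Lemma 5.1]{f}, the observations in \S\ref{others} correspond to \cite[Lemmas 4.10 and 5.10]{f}, and the counting in Proposition \ref{omega} has antecedents in \cite[Lemma 4.6 and Corollary 5.9]{f}. Multiplication by the wedge of an empty component was used by Iijima \cite{iij} to compare Fock spaces of different levels, under a hypothesis on the multicharge which makes the product exactly bar-invariant.

\section{Background}

\subsection{The abacus}

Let $e\gs1$. We call the non-negative integers \emph{positions}, and for $0\ls i<e$ we call the set of positions congruent to $i$ modulo $e$ \emph{runner $i$}. If $\la$ is a partition with at most $r$ non-zero parts, its $r$-bead \emph{abacus display} has a bead at each position in
\[\Br(\la)=\{\la_i+r-i\mid 1\ls i\ls r\}.\]
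To \emph{slide} a bead is to move it from a position $z$ to an empty position $z-e$. Sliding beads for as long as possible produces the \emph{$e$-core} of $\la$, and the number of slides is the \emph{$e$-weight} of $\la$. The partitions with a given $e$-core and $e$-weight form a \emph{block}.

\subsection{Wedges and $q$-decomposition numbers}

Let $\A^e$ be the $\bbq(q)$-algebra with a generator $u_z$ for each position $z$, and one relation for each pair $y\ls z$, as follows. If $y$ and $z$ lie on the same runner, then $u_yu_z=-u_zu_y$; in particular $u_z^2=0$. If not, let $y=p_0<p_1<\dots<p_n=z$ be all the positions from $y$ to $z$ on these two runners; then
\begin{equation}\label{rel}
u_yu_z=-q^{-1}u_zu_y+(q^{-2}-1)\sum_{0<i<n/2}(-q)^{1-i}u_{p_{n-i}}u_{p_i}.
\end{equation}
A \emph{wedge} is a word $u_{z_1}\cdots u_{z_r}$ in the generators. Its \emph{entries} are $z_1,\dots,z_r$, and it is \emph{ordered} if they strictly decrease. We write $u_B$ for the ordered wedge whose set of entries is $B$, and $\ket\la=u_{\Br(\la)}$ when $r$ is understood.

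The following three standard facts make up the definition of the $q$-decomposition numbers. They are all that we quote for the runner removal theorem.

\begin{enumerate}
\item[(W1)] The ordered wedges form a basis of $\A^e$ \cite{kms}.
\item[(W2)] There is an additive involution of $\A^e$, the \emph{bar involution}, such that $\ol{f(q)v}=f(q^{-1})\ol v$ and
\[\ol{u_{z_1}\cdots u_{z_r}}=(-1)^{\binom r2}q^{\alpha}\,u_{z_r}\cdots u_{z_1}\]
for every wedge, ordered or not. Here $\alpha$ is the number of pairs $i<j$ with $z_i$ and $z_j$ on different runners \cite[Proposition 5.9]{lt2}.
\item[(W3)] For each partition $\mu$ and each $r\gs|\mu|$ there is a unique bar-invariant vector
\[G(\mu)=\sum_\la d^e_{\la\mu}(q)\ket\la,\]
summed over the block of $\mu$, with $d^e_{\mu\mu}(q)=1$ and $d^e_{\la\mu}(q)\in q\bbz[q]$ for $\la\neq\mu$. The matrix $(d^e_{\la\mu}(q))$ is unitriangular and independent of $r$ \cite[\S\S3--4]{lt}.
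\end{enumerate}
We put $d^e_{\la\mu}(q)=0$ if $\la$ and $\mu$ lie in different blocks. The case $e=1$ is included for convenience: $\A^1$ is an exterior algebra, and (W1)--(W3) hold trivially with $G(\mu)=\ket\mu$.

\subsection{The Mullineux map}

Let $e\gs2$. A partition is \emph{$e$-regular} if no non-zero part occurs $e$ or more times. The \emph{Mullineux map} $m$ is an involution on the $e$-regular partitions of each size. We need just one of its properties \cite[Theorem 7.2]{llt}: if $\mu$ is $e$-regular of $e$-weight $w$ and $|\la|=|\mu|$, then
\begin{equation}\label{llt}
d^e_{\la'm(\mu)}(q)=q^wd^e_{\la\mu}(q^{-1}),
\end{equation}
where $\la'$ is the conjugate of $\la$. Hence $d^e_{\la\mu}(q)$ has degree at most $w$, and equals $q^w$ when $\la=m(\mu)'$.

\section{Runner removal -- the two theorems}\label{statesec}

For any integer $t$ and position $z$, put
\[\ell_t(z)=\big|\{i\gs0\mid z-ie>t\}\big|.\]
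Now let $e\gs2$ and $k\in\{0,\dots,e-1\}$, and take an $r$-bead display for a partition $\la$. Let $d$ be the residue of $r+k$ modulo $e$, let $c$ be the number of beads on runner $d$, and set $t=d+ce$. We call $\la$ \emph{$k$-empty} if these $c$ beads occupy the positions $d,d+e,\dots,t-e$. In that case, deleting runner $d$ leaves a display with $e-1$ runners for a partition $\la^{-k}$, and we define
\[\Lk(\la)=\sum_{z\in\Br(\la)}\ell_t(z).\]
This is the statistic of \cite[Definition 3.3]{f}, described there as the number of elements of the extended beta-set exceeding $t$. Increasing $r$ by one advances $t$ and every bead by one position and adds a bead at $0$, so none of these notions depends on $r$.

The two theorems we prove are \cite[Theorems 3.4 and 3.5]{f}.

\begin{thm}\label{main}
Let $\la$ and $\mu$ be $k$-empty partitions with the same $e$-core and $e$-weight, and assume that $\Lk(\la)=\Lk(\mu)$. Then
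\[d^e_{\la\mu}(q)=\dm\la.\]
\end{thm}

\begin{thm}\label{mull}
Let $\mu$ be an $e$-regular partition such that $\mu$ and $m(\mu)'$ are $k$-empty. Then $\Lk(\mu)=\Lk(m(\mu)')$.
\end{thm}

\section{A filtration of the wedge algebra}\label{strsec}

For a wedge $v=u_{z_1}\cdots u_{z_r}$, put $\ell_t(v)=\sum_i\ell_t(z_i)$ and $\|v\|=\sum_iz_i^2$. We say that an ordered wedge \emph{occurs} in $v$ if it has non-zero coefficient when $v$ is expanded in the basis (W1).

\begin{lemma}\label{str}
Suppose $u_B$ occurs in a wedge $v$.
\begin{enumerate}
\item The wedges $u_B$ and $v$ have the same sum of entries and the same number of entries on each runner. Each element of $B$ lies weakly between the least and greatest entries of $v$.
\item $\ell_t(u_B)\ls\ell_t(v)$ for every integer $t$.
\item Either $\|u_B\|<\|v\|$, or $u_B$ is a rearrangement of $v$.
\end{enumerate}
If the entries of $v$ are distinct, then the coefficient of its ordered rearrangement is a product with one factor for each pair of entries appearing in increasing order in $v$. The factor is $-1$ if they lie on the same runner, and $-q^{-1}$ otherwise.
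\end{lemma}

\begin{proof}
We \emph{straighten} $v$ by repeatedly applying the relations to adjacent entries $y<z$, discarding wedges with two equal adjacent entries. In each resulting term, either $y$ and $z$ are swapped, or they are replaced by $y+ae$ and $z-ae$ in some order, where $0<ae<z-y$. A swap preserves $\|v\|$ and removes one increasing pair, while a replacement lowers $\|v\|$. So the process ends, and everything except (2) follows.

For (2), note that $\ell_t(z+e)-\ell_t(z)$ is $1$ if $z+e>t$, and $0$ otherwise. So $\ell_t(z+ae)-\ell_t(z)$ is a weakly increasing function of $z$. In a replacement we have $y<z-ae$, and therefore $\ell_t(y+ae)-\ell_t(y)\ls\ell_t(z)-\ell_t(z-ae)$.
\end{proof}

Fix $t$, and let $\A_{<n}\subseteq\A^e$ be the span of all wedges $v$ with $\ell_t(v)<n$. By Lemma \ref{str}(2), the ordered wedges with $\ell_t<n$ form a basis of $\A_{<n}$. By (W2), this subspace is stable under the bar involution. The usual uniqueness argument for canonical bases works modulo $\A_{<n}$.

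\begin{lemma}\label{uniq}
Let $v$ be a linear combination of ordered wedges with coefficients in $q\bbz[q]$. If $\ol v-v\in\A_{<n}$, then $v\in\A_{<n}$.
\end{lemma}

\begin{proof}
Since $\A_{<n}$ is bar-stable, we may discard the terms of $v$ with $\ell_t<n$. Suppose some non-zero term remains, and choose one, $f(q)u_B$, with $\|u_B\|$ maximal. By (W2) and Lemma \ref{str}, each $\ol{u_C}$ equals $u_C$ plus a combination of ordered wedges with smaller $\|\cdot\|$. So $u_B$ has coefficient $f(q^{-1})-f(q)\neq0$ in $\ol v-v$. This is impossible, because $\ell_t(u_B)\gs n$.
\end{proof}

\section{Runner removal and the canonical basis}\label{cansec}

Fix a $k$-empty partition $\mu$ of $e$-weight $w$. Define $d,c,t$ as in Section \ref{statesec} and put $s=r-c$, taking $r$ so large that $r\gs|\mu|$ and $s\gs|\mu^{-k}|$. The subspaces $\A_{<n}$ are defined using this $t$. The occupied and empty positions on runner $d$ form the sets
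\[J=\{d,d+e,\dots,t-e\},\qquad T=\{t,t+e,\dots\},\]
and we put $\omega=u_J$.

\subsection{The remaining runners}\label{others}

Let $\N$ be the set of $k$-empty partitions in the block of $\mu$. For $\la\in\N$, write
\[H(\la)=\Br(\la)\setminus J,\qquad\delta(\la)=\Lk(\mu)-\Lk(\la).\]
As $\ell_t$ vanishes on $J$, it takes the value $\Lk(\la)$ on both $u_{H(\la)}$ and $\ket\la$. Deleting runner $d$ leaves the other runners as they were, so $\la\mapsto\la^{-k}$ is a bijection from $\N$ to the block of $\mu^{-k}$, which has $(e-1)$-weight $w$.

Identify the positions of the abacus with $e-1$ runners, in order, with the positions off runner $d$. This matches runners with runners. The defining relations and (W2) refer only to the order of positions and to their division into runners, so we obtain a homomorphism $\A^{e-1}\to\A^e$ commuting with the bar involutions. It sends $G(\mu^{-k})$ to the bar-invariant vector
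\[g=\sum_{\la\in\N}\dm\la\,u_{H(\la)}.\]
Lemma \ref{uniq}, applied to $g-u_{H(\mu)}$ with $n=\Lk(\mu)+1$, shows that
\begin{equation}\label{pos}
\delta(\la)\gs0\quad\text{whenever }\dm\la\neq0.
\end{equation}

For a position $h$ off runner $d$, let $b(h)$ be the number of elements of $J$ greater than $h$, and put $b(\la)=\sum_{h\in H(\la)}b(h)$. Sliding a bead from $h$ to $h-e$ lowers $\Lk$ by $1$ and fixes $b$ if $h>t$. It fixes $\Lk$ and raises $b$ by $1$ if $h<t$. Every $\la\in\N$ reaches the same core after $w$ slides, so $\Lk-b$ is constant on $\N$. That is,
\begin{equation}\label{count}
b(\mu)-b(\la)=\delta(\la).
\end{equation}

\subsection{Multiplication by $\omega$}

\begin{propn}\label{omega}
Let $\la\in\N$ and $H=H(\la)$. Then
\[u_H\,\omega=(-q)^{-b(\la)}\ket\la,\qquad\omega\,u_H\equiv(-q)^{b(\la)-cs}\ket\la\pmod{\A_{<\Lk(\la)}}.\]
\end{propn}

\begin{proof}
Take a position $h$ off runner $d$, and let $K=\{j\in J\mid j>h\}$. The only positions on runner $d$ weakly between the least and greatest entries of $u_hu_K$ are those in $K$. By Lemma \ref{str}(1), an ordered wedge occurring in $u_hu_K$ must use all of them, and the sum of the entries then forces its remaining entry to be $h$. Hence
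\[u_hu_K=(-q)^{-b(h)}u_Ku_h.\]
Using this to move the elements of $H$ into place in $u_H\omega$, smallest first, gives the first formula. It also gives $u_h\omega=(-q)^{-b(h)}u_{J\cup\{h\}}$.

Next suppose $u_B$ occurs in $\omega u_h$, so that $B$ has $c$ elements on runner $d$. If none of them lies in $T$, they fill $J$. Then $B=J\cup\{h\}$ as before, and the coefficient of $u_B$ is $(-q)^{b(h)-c}$. If instead $B$ meets $T$, then $h>t$ by Lemma \ref{str}(1). Moreover $\ell_{t-1}-\ell_t$ is the indicator function of $T$, so in this case Lemma \ref{str}(2) gives
\[\ell_t(u_B)<\ell_{t-1}(u_B)\ls\ell_{t-1}(\omega u_h)=\ell_t(h).\]
We conclude that
\[\omega u_h=(-q)^{2b(h)-c}u_h\omega+R_h,\]
where $R_h$ is zero for $h<t$, and is always a combination of ordered wedges which have an entry in $T$ and satisfy $\ell_t<\ell_t(h)$. Moving $\omega$ past the elements $h_1>\dots>h_s$ of $H$ in turn, we get
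\begin{equation}\label{error}
\omega u_H=(-q)^{2b(\la)-cs}u_H\omega+\sum_{i=1}^s\gamma_i\,u_{h_1}\cdots u_{h_{i-1}}R_{h_i}u_{h_{i+1}}\cdots u_{h_s}
\end{equation}
for some scalars $\gamma_i$. Every wedge in the last sum has $\ell_t<\Lk(\la)$, so the second formula follows from the first.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Put $x=(-q)^{b(\mu)}g\omega$ and $n=\Lk(\mu)$. If $v$ is a wedge with $s$ entries, none on runner $d$, then (W2) gives $\ol{v\omega}=(-q)^{cs}\,\ol\omega\,\ol v$ and $\ol\omega=\omega$. Since $g$ is bar-invariant, we get $\ol x=(-q)^{cs-b(\mu)}\omega g$. So by Proposition \ref{omega}, together with \eqref{pos} and \eqref{count},
\begin{align}
x&=\sum_{\la\in\N}(-q)^{\delta(\la)}\,\dm\la\ket\la,\label{x}\\
\ol x&\equiv\sum_{\la\in\N}(-q)^{-\delta(\la)}\,\dm\la\ket\la\pmod{\A_{<n}}.\label{xbar}
\end{align}
In these two sums, the terms with $\delta(\la)<0$ vanish, those with $\delta(\la)>0$ lie in $\A_{<n}$, and those with $\delta(\la)=0$ agree. Thus $\ol x-x\in\A_{<n}$. By \eqref{pos} and \eqref{x}, the coefficients of $x-G(\mu)$ lie in $q\bbz[q]$, so Lemma \ref{uniq} gives
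\[G(\mu)\equiv x\pmod{\A_{<n}}.\]
For $\la\in\N$ with $\Lk(\la)=n$, the coefficient of $\ket\la$ is $d^e_{\la\mu}(q)$ on the left and $\dm\la$ on the right. This proves the theorem.\qed

\begin{eg}
Let $e=r=3$ and $\mu=(3)$, so that $G(\mu)=u_5u_1u_0+qu_4u_2u_0$. For $k=0$ and for $k=1$ we have $\mu^{-k}=(2)$, with $G((2))=u_3u_0+qu_2u_1$ in $\A^2$.

For $k=0$ we find $g=u_5u_1+qu_4u_2$ and $\omega=u_0$, and $x=g\omega$ is exactly $G(\mu)$. For $k=1$ we find $g=u_5u_0+qu_3u_2$, $\omega=u_1$ and $t=4$, so that
\[x=-qg\omega=u_5u_1u_0-q^2u_3u_2u_1.\]
Here $\mathfrak{L}_1(\mu)=1$, and $x$ differs from $G(\mu)$ only in wedges with $\ell_4=0$.
\end{eg}

\section{Degrees and the Mullineux map}\label{mullsec}

\subsection{Two lemmas}

We first show that, in the notation of Section \ref{cansec}, the congruence \eqref{xbar} is exact on all of $\N$. This is equivalent to a formula reached in the proof of \cite[Proposition 5.4]{f}.

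\begin{lemma}\label{exact}
For every $\la\in\N$, the coefficient of $\ket\la$ in $\ol x$ is $(-q)^{-\delta(\la)}\dm\la$.
\end{lemma}

\begin{proof}
It is enough to show that every ordered wedge occurring in the last sum of \eqref{error} has an entry in $T$. Define the \emph{head} of a wedge to be its longest initial segment with all entries at least $t$. If $R_{h_i}\neq0$ then $h_1>\dots>h_i>t$, so each wedge in that sum has an entry from runner $d$ in its head.

Each straightening step preserves this property. Indeed, an increasing adjacent pair cannot straddle the end of the head. If the pair comes after the head, the entries of the head are untouched. If it lies within the head, it is replaced by two entries which are at least $t$ and lie on the same runners.
\end{proof}

The second lemma is part of \cite[Proposition 3.7]{f}, and we use the same device to prove it.

\begin{lemma}\label{deg}
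If $e\gs1$ and $\la,\rho$ lie in a block of $e$-weight $w$, then $d^e_{\la\rho}(q)$ has degree at most $w$.
\end{lemma}

\begin{proof}
Insert a runner with no beads to the left of $r$-bead displays for $\la$ and $\rho$. This gives partitions $\la^+,\rho^+$ in a block of $(e+1)$-weight $w$. For the new runner we have $t=0$, so every slide lowers the corresponding statistic $\Lk$ by $1$. Hence $\Lk(\la^+)=\Lk(\rho^+)$, and Theorem \ref{main} gives $d^e_{\la\rho}(q)=d^{e+1}_{\la^+\rho^+}(q)$. The display for $\rho^+$ has no $e+1$ consecutive beads, so $\rho^+$ is $(e+1)$-regular and \eqref{llt} gives the bound.
\end{proof}

\subsection{Proof of Theorem \ref{mull}}

Let $\nu=m(\mu)'$, and keep the notation of Section \ref{cansec}. By \eqref{llt} we have $d^e_{\nu\mu}(q)=q^w$, so $\nu\in\N$. Lemma \ref{uniq}, applied to $G(\mu)-\ket\mu$ with $n=\Lk(\mu)+1$, gives $\delta(\nu)\gs0$.

The coefficients of $x-G(\mu)$ lie in $q\bbz[q]$, and the matrix in (W3) is unitriangular over $\bbz[q]$. So
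\[x=G(\mu)+\sum_\rho f_\rho(q)G(\rho),\]
where $\rho$ runs over the block of $\mu$ and each $f_\rho(q)$ lies in $q\bbz[q]$. Apply the bar involution and take the coefficient of $\ket\nu$. By Lemma \ref{exact},
\[(-q)^{-\delta(\nu)}\dm\nu=q^w+\sum_\rho f_\rho(q^{-1})\,d^e_{\nu\rho}(q).\]
By Lemma \ref{deg}, the highest power of $q$ on the right is exactly $q^w$, while no exponent on the left exceeds $w-\delta(\nu)$. Hence $\delta(\nu)=0$, as required.\qed

\end{document}
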